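\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\scr{\mathscr}\def\d{\mathrm d}\def\e{\mathrm e}
\def\vv{\varepsilon}\def\nn{\nabla}\def\pp{\partial}
\def\aa{\alpha}\def\bb{\beta}\def\gg{\gamma}\def\dd{\delta}
\def\si{\sigma}\def\ll{\lambda}\def\rr{\rho}\def\ff{\frac}
\allowdisplaybreaks

\title{\bf Distribution Dependent SDEs with VMO Noise and Critical Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Existence and uniqueness in law are proved for non-degenerate McKean--Vlasov SDEs whose coefficients are Lipschitz continuous in the Wasserstein distance $\W_\theta$, for any $\theta\in[1,\infty)$. The drift may lie in the critical space $L^q_tL^p_x$ with $d/p+2/q=1$. The diffusion matrix need not be differentiable or continuous in space: its mean oscillation at small scales only has to be at most $c/\theta$. For $\theta>1$, both the range of $(p,q)$ and the order $1/\theta$ are shown to be optimal, even when every SDE with frozen distribution is strongly well-posed.
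\end{abstract}

\section{Introduction}

Fix $T>0$ and $\theta\in[1,\infty)$. Let $\scr P_\theta$ be the space of probability measures on $\R^d$ with finite $\theta$-th moment, equipped with the Wasserstein distance $\W_\theta$. We study
\begin{equation}\label{E1}
\d X_t=b_t(X_t,\scr L_{X_t})\d t+\si_t(X_t,\scr L_{X_t})\d W_t,\qquad t\in[0,T],
\end{equation}
where $W$ is a $d$-dimensional Brownian motion, $\scr L_{X_t}$ is the law of $X_t$, and $b,\si$ are measurable maps on $[0,T]\times\R^d\times\scr P_\theta$ with values in $\R^d$ and $\R^d\otimes\R^d$. A \emph{flow} is an element $\mu$ of $C([0,T];\scr P_\theta)$. Each flow determines the \emph{frozen equation}
\begin{equation}\label{E2}
\d X_t=b^\mu_t(X_t)\d t+\si_t^\mu(X_t)\d W_t,\qquad (b_t^\mu,\si_t^\mu):=(b_t,\si_t)(\cdot,\mu_t).
\end{equation}

Huang and Wang \cite[Theorem 2.1]{HW} proved that \eqref{E1} is well-posed when the coefficients are $\W_\theta$-Lipschitz, $\si$ is non-degenerate and uniformly continuous in $x$, and $b$ and $\nn\si$ satisfy subcritical integrability conditions. Their proof and its later extensions bound $\W_\theta$ by the distance between two solutions driven by the same noise, after Zvonkin's transform. This requires a derivative of $\si$. Uniqueness in law for \eqref{E2} holds under much weaker conditions, see \cite{SV,Kr}. One may therefore ask whether, for non-degenerate noise, the $\W_\theta$-Lipschitz condition always carries well-posedness from \eqref{E2} to \eqref{E1}. We show that it does for critical drifts and diffusion matrices of mean oscillation at most $c/\theta$, and that it fails beyond this range.

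We use no pathwise coupling. Instead we join two generators by a segment and bound the $\W_\theta$-speed of the corresponding laws by duality, in the spirit of \cite{AGS,Ku}. For $\theta>1$ this requires a lower bound on the transition density. No such bound is available at a fixed time, since transition probabilities can be singular even for continuous coefficients \cite{FK}. We prove that negative powers of the density, up to an order inversely proportional to the oscillation, are integrable in space-time. This gives a stability estimate averaged in time, which suffices for a contraction argument. The counterexamples create thin regions of very low density, across which a small transfer of mass is expensive in $\W_\theta$.

Section 2 states the results, and Section 3 contains the estimates for classical SDEs. The positive results are proved in Section 4 and the counterexamples are constructed in Section 5.

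\section{Main results}

Let $\|f\|_{p,q;Q}$ be the norm of $f1_Q$ in $L^q_p:=L^q(\R;L^p(\R^d))$; we omit $Q$ when it is the whole domain of $f$. The space $L_p^q(T)$ is defined in the same way on $[0,T]$. The symbol $Q_\rr$ denotes any cylinder $Q_\rr(s,x):=[s,s+\rr^2]\times\bar B_\rr(x)$, and $\fint$ denotes an average. Outside $[0,T]$, diffusion matrices are extended by $I$ and drifts by $0$.

Fix $p\in(1,\infty]$, $q\in[2,\infty]$ and $p_0,q_0\in(1,\infty)$ such that
$$\ff dp+\ff2q=1,\qquad \kappa:=1-\ff d{p_0}-\ff2{q_0}>0,\qquad \ff1p+\ff1{p_0}<1.$$
The last condition is automatic for $d\ge2$. Let $\scr C(K,\rr,\vv)$ be the class of measurable pairs $(a,b)$ with $a$ symmetric, $K^{-1}I\le a\le KI$ and
\begin{equation}\label{OSC}
\sup_{r\le\rr}\sup_{Q_r}\Big(\fint_{Q_r}\|a_t(y)-\bar a_t\|^{10d}\,\d t\,\d y\Big)^{\ff1{10d}}\le\vv,\qquad \sup_{Q_\rr}\|b\|_{p,q;Q_\rr}\le\vv,
\end{equation}
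where $\bar a_t$ is the mean of $a_t$ over the ball which forms the base of $Q_r$. The exponent $10d$ is only a convenience. By the John--Nirenberg inequality, the first quantity is at most a constant times the supremum in $t$ of the BMO seminorm of $a_t$ on balls of radius at most $\rr$.

\subsection{Existence and uniqueness}

Write $a^\mu:=\si^\mu(\si^\mu)^*$. We make the following assumption.

\begin{enumerate}
\item[$(A^\theta_\vv)$] There are constants $K>1$ and $\rr_*,N>0$ such that, for all flows $\mu,\nu$:
\item[(1)] $(a^\mu,b^\mu)\in\scr C(K,\rr_*,\vv)$;
\item[(2)] for some $g\ge0$, which may depend on $(\mu,\nu)$, with $\sup_{Q_1}\|g\|_{p_0,q_0;Q_1}\le N$,
$$\|a_t^\mu(x)-a_t^\nu(x)\|+|b_t^\mu(x)-b_t^\nu(x)|\le g_t(x)\W_\theta(\mu_t,\nu_t),\qquad (t,x)\in[0,T]\times\R^d.$$
\end{enumerate}

A solution is required to satisfy $\int_0^T|b|\,\d t<\infty$ a.s. along its path, and the marginal laws of a solution of \eqref{E1} must form a flow. At the endpoint $(p,q)=(d,\infty)$, and only there, we also require the Krylov estimate
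\begin{equation}\label{KE}
\E\int_0^Tf_t(X_t)\d t\le C\|f\|_{3d/4,\,4},\qquad f\ge0,
\end{equation}
for some constant $C$. This follows from the $K$-estimate of \cite{HW}.

\begin{thm}\label{T1}
There is $\vv_0>0$, depending only on $d,K,p,q,p_0,q_0$, such that the following holds for every $\theta\in[1,\infty)$. Assume $(A^\theta_\vv)$ with $\vv=\vv_0/\theta$, and let $\mu_0\in\scr P_\theta$.
\begin{enumerate}
\item[$(1)$] The SDE \eqref{E1} has a weak solution with initial distribution $\mu_0$, and it is unique in law.
\item[$(2)$] Let $\mu$ be the flow of this solution. If \eqref{E2} has a strong solution with initial distribution $\mu_0$, then so does \eqref{E1}, and pathwise uniqueness holds.
\end{enumerate}
\end{thm}

For a suitable critical pair, condition (1) of $(A^\theta_\vv)$ holds for every $\vv>0$ in the following situation. The matrix $a=\si\si^*$ is bounded, uniformly elliptic, and uniformly continuous or just VMO in $x$, uniformly in $(t,\mu)$. The drift satisfies $|b|\le K+F$, where either $F\in L^{q'}_{p'}(T)$ with $d/p'+2/q'\le1$ and $q'<\infty$, or $F\in C([0,T];L^d)$ and $d\ge2$. Theorem \ref{T1} then applies for all $\theta$. For strong solutions we obtain the following critical version of \cite[Theorem 2.1(3)]{HW}, with no continuity assumption on $\si$.

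\begin{cor}\label{C1}
Let $d\ge3$, $d<p<\infty$ and $d/p+2/q=1$. Assume that for some $K>1$ and $F\in L_p^q(T)$,
$$K^{-1}I\le\si\si^*\le KI,\qquad |b_t(x,\mu)|+\|\nn_x\si_t(x,\mu)\|\le K+F_t(x),$$
and that $b$ and $\si$ are $\W_\theta$-Lipschitz in $\mu$, uniformly in $(t,x)$. Then \eqref{E1} has a pathwise unique strong solution for every initial value with law in $\scr P_\theta$.
\end{cor}

We now compare Theorem \ref{T1} with earlier work. The $\W_\theta$-Lipschitz theory of \cite{HW} was extended in \cite{RZ,GL,HW2,HRW}. For distribution dependent noise, these uniqueness results keep a subcritical condition on $b$ and on $\nn\si$. H\"older continuous $\si$ is treated in \cite{CF,Zh}, but there the diffusion coefficient must have a H\"older continuous linear functional derivative in $\mu$. Stability estimates in $\W_1$ and in variation-type distances are given in \cite{HWX}. To our knowledge, Theorem \ref{T1} is new already for $\theta=2$, $b=0$ and $\si$ H\"older continuous in $x$. It does not cover drifts of linear growth or dependence on $\mu$ in total variation, which some of these papers allow. For classical SDEs, the weak theory with VMO diffusion and critical drift is due to Krylov \cite{Kr}. Corollary \ref{C1} uses the strong existence theorem of Luo and Zhao \cite{LZ}.

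\subsection{Stability in the Wasserstein distance}

Theorem \ref{T1} rests on the following estimate for classical SDEs.

\begin{thm}\label{T2}
Let $(a^i,b^i)\in\scr C(K,\rr_*,\vv_0/\theta)$, $i=0,1$, and suppose that
$$\|a^1_t-a^0_t\|+|b^1_t-b^0_t|\le g_t\,h(t),\qquad t\in[0,T],$$
where $h\ge0$ is continuous and $\sup_{Q_1}\|g\|_{p_0,q_0;Q_1}\le N$. Let $\mu^0_t,\mu^1_t$ be the marginal laws of the two diffusions, started from the same distribution. There are $m\ge\theta$ and $C,T_0>0$, depending only on $d,K,\rr_*,N,\theta$ and the exponents, such that
\begin{equation}\label{ST}
\|\W_\theta(\mu^0_\cdot,\mu^1_\cdot)\|_{L^m(0,T_1)}\le CT_1^{\kappa/2}\|h\|_{L^m(0,T_1)},\qquad T_1\le T_0\wedge T.
\end{equation}
\end{thm}

\subsection{Sharpness}

\begin{thm}\label{T3}
Let $d\ge1$ and $\theta\in(1,\infty)$. There are coefficients $\si_t(x)$ and $b_t(x,\mu)=\hat b_t(x)+B_t(\mu)e_1$, with $0\le B\le1$ and $|B_t(\mu)-B_t(\nu)|\le\W_\theta(\mu,\nu)$, such that every frozen equation \eqref{E2} is strongly well-posed, while \eqref{E1} has two strong solutions with the same initial value and different laws. They can be chosen in either of the following ways.
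\begin{enumerate}
\item[$(1)$] $\hat b=0$, and $\si$ is bounded, uniformly elliptic and smooth for $t>0$. If $\theta\ge2$, then $\|\si-I\|_\infty\le C/\theta$ for an absolute constant $C$.
\item[$(2)$] $\si=I$, and $\hat b\in L^{q'}_{p'}(T)$ for all $p',q'\in[1,\infty]$ with $d/p'+2/q'>1$.
\end{enumerate}
\end{thm}

Thus the admissible oscillation of the diffusion matrix has exact order $1/\theta$ as $\theta\to\infty$, and no supercritical Lebesgue class of drifts is admissible. Supercritical drifts are known to cause non-uniqueness for classical SDEs, see \cite[Remark 1.11]{GG}. In Theorem \ref{T3} the non-uniqueness is caused by the dependence on the distribution.

\section{Preparations}

A parabolic dilation preserves \eqref{OSC} and changes only $T$ and $N$, so we assume $\rr_*=1$. The class $\scr C:=\scr C(K,1,\vv)$ is convex and stable under mollification in $(t,x)$. Call $(\aa,\bb)$ \emph{admissible} if
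$$1<\aa<p,\qquad 1<\bb<q,\qquad d/\aa+2/\bb<2,$$
and then put $1/\aa_*=1/\aa-1/p$ and $1/\bb_*=1/\bb-1/q$. Only finitely many pairs of exponents will be used, and they depend only on $d,p,q,p_0,q_0$. We take $\vv$ small enough for all of them. Radii $\rr$ are at most a small constant $\rr_0$, which may be decreased finitely many times. We write
$$\|f\|^\sharp_{\aa,\bb;Q_\rr}:=\rr^{-d/\aa-2/\bb}\|f\|_{\aa,\bb;Q_\rr}.$$

In Subsections 3.1--3.3, $(a,b)\in\scr C$ is smooth with bounded derivatives; no constant depends on these derivatives. Put $L^\circ=\ff12{\rm tr}(a\nn^2)$ and $L=L^\circ+b\cdot\nn$. Let $\E^{s,x}$, $P_{s,t}$ and $G_{s,t}(x,y)$ be the expectation, transition operator and transition density of the diffusion $X$ generated by $L$.

We use the following theorem of Dong and Kim \cite[Theorem 6.3]{DK}; see also \cite[Theorem 3.2]{Kr}. For $\aa,\bb\in(1,\infty)$ and $\vv\le\vv(d,K,\aa,\bb)$, the problem $(\pp_t+L^\circ)u=f\in L_\aa^\bb$ on a bounded time interval, with zero terminal value, has a unique Sobolev solution, and
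\begin{equation}\label{DK}
\|\pp_tu\|_{\aa,\bb}+\|\nn^2u\|_{\aa,\bb}\le C\|(\pp_t+L^\circ)u\|_{\aa,\bb}.
\end{equation}
Here $C$ depends only on $d,K,\aa,\bb$ and an upper bound for the length of the interval. Smoothness of $a$ is not needed for this.

\subsection{Krylov's estimate and interior estimates}

The estimates of this subsection are of a known type, cf. \cite{Kr}. Their constants depend only on $d,K$ and the exponents.

\begin{lem}\label{L1}
For admissible $(\aa,\bb)$, $f\ge0$ and $n\ge1$,
\begin{gather}
\E^{s,x}\int_s^{s+\rr^2}f_t(X_t)\d t\le C\rr^2\sup_{Q_\rr}\|f\|^\sharp_{\aa,\bb;Q_\rr},\label{KR}\\
\E^{s,x}\exp\Big(c\rr^{-2}\sup_{s\le t\le s+\rr^2}|X_t-x|^2\Big)\le C,\qquad
\E^{s,x}\Big(\int_s^{s+\rr^2}|b_t|(X_t)\d t\Big)^n\le n!(C\rr)^n.\label{TA}
\end{gather}
\end{lem}

\begin{proof}
Let $u$ be defined on $[s,s+\rr^2]\times\R^d$ and vanish at the terminal time. Represent $u$ as the heat potential of $w=(\pp_t+\Delta)u$. Then
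$$\rr^{d/\aa+2/\bb-2}\|u\|_\infty+\|\nn u\|_{\aa_*,\bb_*}\le C\|w\|_{\aa,\bb}.$$
The first bound is H\"older's inequality. For $q<\infty$ the second follows from $\|\nn\e^{t\Delta}\|_{L^\aa\to L^{\aa_*}}\le Ct^{-1+1/q}$ and the Hardy--Littlewood--Sobolev inequality in time. For $q=\infty$ it follows from Sobolev's inequality and \eqref{DK}. If $|\tilde b|\le|b|1_{Q_1(s,x)}$, then $\|\tilde b\cdot\nn u\|_{\aa,\bb}\le\vv\|\nn u\|_{\aa_*,\bb_*}$. Hence \eqref{DK} gives, for small $\vv$,
\begin{equation}\label{MR}
\rr^{d/\aa+2/\bb-2}\|u\|_\infty+\|\nn u\|_{\aa_*,\bb_*}+\|\nn^2u\|_{\aa,\bb}\le C\|(\pp_t+L^\circ+\tilde b\cdot\nn)u\|_{\aa,\bb}.
\end{equation}

Let $\tau$ be the minimum of $s+\rr^2$ and the exit time from $B_\rr(x)$. Take for $\tilde b$ a smooth cut-off of $b$, solve the equation with smooth right-hand side $-f$, and apply It\^o's formula. After approximation we get
\begin{equation}\label{KS}
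\E^{s,x}\int_s^\tau f_t(X_t)\d t\le C\rr^2\|f\|^\sharp_{\aa,\bb;Q_\rr(s,x)}.
\end{equation}
For $f=|b|$ the right-hand side is at most $C\vv\rr$. By Markov's and Doob's inequalities, $\P^{s,x}(\tau\le s+c\rr^2)\le\ff12$ when $c$ and $\vv$ are small. So the successive iterates $\tau_n$ of $\tau$ satisfy $\E^{s,x}\e^{-(\tau_n-s)/\rr^2}\le\e^{-c'n}$, and
$$\P^{s,x}(\tau_n\le s+\dd)\le\e^{\dd/\rr^2-c'n},\qquad \dd>0.$$
Summing \eqref{KS} over the intervals $[\tau_n,\tau_{n+1}]$ proves \eqref{KR}. Next, for large $R$, use the last bound with $n=\lfloor c'R^2/2\rfloor$, with radius $R\rr/n\le\rr$, and with $\dd=\rr^2$. It shows that $X$ leaves $B_{R\rr}(x)$ before time $s+\rr^2$ with probability at most $\e^{-c'n/2}$. This gives the first part of \eqref{TA}. The second follows from \eqref{KR} and Khasminskii's lemma.
\end{proof}

\begin{lem}\label{L2}
Let $(\aa,\bb)$ be admissible, let $u$ be smooth with $(\pp_t+L)u=0$ in $Q_{2\rr}(s,x)$, and let $Q=Q_\rr(s,x)$. Then
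$$\sup_Q|u|+\rr\|\nn u\|^\sharp_{\aa_*,\bb_*;Q}+\rr^2\|\nn^2u\|^\sharp_{\aa,\bb;Q}\le C\Big(\fint_{Q_{2\rr}(s,x)}|u|^{1/2}\Big)^2.$$
\end{lem}

\begin{proof}
Rescale to $\rr=1$. For $r\in[1,2]$ let $N(r)$ be the sum of the three unnormalized norms on $Q_r=Q_r(s,x)$. For $r_1<r_2$, apply \eqref{MR} to $\zeta u$, where $\zeta=1$ on $Q_{r_1}$ and $\zeta$ vanishes near the lateral and terminal boundary of $Q_{r_2}$. Since $\|bu\|_{\aa,\bb}\le\vv\|u\|_{\aa_*,\bb_*}$, we obtain
$$N(r_1)\le C(r_2-r_1)^{-2}\big(\|u\|_{L^n(Q_{r_2})}+\|\nn u\|_{\aa,\bb;Q_{r_2}}\big),\qquad n=\aa_*\vee\bb_*<\infty.$$
Use $\|\nn u\|\le\dd\|\nn^2u\|+C\dd^{-1}\|u\|$, then $\int|u|^n\le\sup|u|^{n-1/2}\int|u|^{1/2}$, and Young's inequality. This yields
$$N(r_1)\le\tfrac12N(r_2)+C(r_2-r_1)^{-C}\Big(\int_{Q_2}|u|^{1/2}\Big)^2.$$
The usual iteration over an increasing sequence of radii finishes the proof.
\end{proof}

\subsection{Negative moments of the transition density}

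Adjoint solutions of elliptic equations with VMO coefficients were studied by Escauriaza \cite{Es}. We need a quantitative parabolic statement. Its proof combines Campanato's iteration with a stopping argument of Gurov--Reshetnyak type \cite{GR}.

\begin{lem}\label{L3}
There is $c_1=c_1(d,K,p,q)>0$ such that for $1\le M\le c_1/\vv$,
$$\int_{s+\rr^2}^{s+5\rr^2}\int_{B_{3\rr}(x)}\big(\rr^dG_{s,t}(x,y)\big)^{-M}\d y\,\d t\le C\rr^{d+2},$$
where $C$ depends only on $d,K,p,q,\vv$.
\end{lem}

\begin{proof}
Rescale so that $(s,x)=(0,0)$ and $\rr=1$, and write $G(t,y)=G_{0,t}(0,y)$. By decreasing $\rr_0$, we may use \eqref{OSC} and Lemma \ref{L1} at all radii up to any fixed constant. Fix an admissible pair $(\aa,\bb)$ with $\aa,\bb<10d$. For $z=(t_0,y_0)\in D:=[\ff12,6]\times B_4$ and $r\le\ff12$, put
$$U_r=(t_0-r^2,t_0+r^2)\times B_r(y_0),\qquad E(r)=\fint_{U_r}G,\qquad O(r)=\fint_{U_r}|G-E(r)|.$$
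Unless stated otherwise, constants below do not depend on $z$ or $\vv$.

(a) \emph{Decay of the oscillation.} We claim that for $\dd\le\ff18$,
\begin{equation}\label{DE}
O(\dd r)\le C\dd\,O(r)+C_\dd\,\vv E(r).
\end{equation}
In this step rescale again so that $r=1$. Let $\pi$ be the probability that $(t,X_t)$ hits $\bar U_{1/2}$. By the strong Markov property and \eqref{KR}, $\int_{U_{1/2}}G|f|\le C\pi\|f\|_{\aa,\bb}$. After hitting $\bar U_{1/2}$, the process stays in $U_1$ for a time $c$ with probability at least $\ff12$. Hence $\int_{U_1}G\ge c\pi/2$, and
\begin{equation}\label{RH}
\int_{U_{1/2}}G|f|\le CE(1)\|f\|_{\aa,\bb}.
\end{equation}

Choose $f$ supported in $U_\dd$ with $|f|\le2/|U_\dd|$, $\int f=0$ and $\int Gf=O(\dd)$. Let $\bar a_t$ be the mean of $a_t$ over $B_1(y_0)$, and put $\bar L=\ff12{\rm tr}(\bar a_t\nn^2)$. Let $v$ solve $(\pp_t+\bar L)v=-f$ and vanish for large $t$. Take $\zeta\in C_c^\infty(U_{1/2})$ with $\zeta=1$ on $U_{1/4}$. Then
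$$(\pp_t+\bar L)(\zeta v)=-f+k,\qquad k:=v(\pp_t+\bar L)\zeta+\langle\bar a\nn\zeta,\nn v\rangle.$$
The fundamental solution of $\pp_t+\bar L$ is Gaussian. Away from the diagonal, it and its spatial gradient are Lipschitz continuous in space-time. Since $\int f=0$ and $k=0$ on $U_{1/4}$, it follows that $|k|\le C\dd$. Integrating the last equation gives $\int k=0$. Also $\int G\,(\pp_t+L)(\zeta v)=0$, because $G$ solves the forward equation. Therefore
$$O(\dd)=\int(G-E(1))k+\int G\,(L-\bar L)(\zeta v).$$
The first term is at most $C\dd\,O(1)$. The functions $v$ and $\nn v$ are bounded by $C_\dd$, and $\|\nn^2v\|_{L^n(U_1)}\le C_{\dd,n}$ for every $n\in(1,\infty)$ by \eqref{DK}. So \eqref{OSC} and H\"older's inequality give $\|(L-\bar L)(\zeta v)\|_{\aa,\bb}\le C_\dd\vv$. Now \eqref{RH} proves \eqref{DE}.

(b) \emph{A starting scale.} There is $c_0=c_0(d,K)>0$ such that, for each fixed $r$, we have $E(r)\ge c_0$ if $\vv$ and $\rr_0$ are small enough in terms of $r$. Indeed, define $\bar L$ by averaging $a_t$ over $B_R$, $R\ge3$, and let $v$ solve $(\pp_t+\bar L)v=-1_{U_r}$ and vanish for $t\ge7$. Then $0\le v\le1$, and the Gaussian lower bound gives $v(0,0)\ge2c_0|U_r|$. Apply It\^o's formula up to the exit time from $B_R$. By Lemma \ref{L1} and the bounds on $v$ used in (a),
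$$2c_0|U_r|\le\int_{U_r}G+C\e^{-cR^2}+C_R\vv.$$
It suffices to choose first $R$ and then $\vv$.

(c) \emph{Iteration.} Fix $\dd$ with $C\dd\le\ff14$ in \eqref{DE}, and write $E_j,O_j$ for the values at $r_j=\dd^j/2$. Since $G(t,\cdot)$ is a probability density, $E_j\le Cr_j^{-d}$. So \eqref{DE} gives $O_j\le C4^{-j}+C_j\vv$. Together with (b), this provides $j_0$ such that, for small $\vv$,
$$E_{j_0}\ge c_0,\qquad O_{j_0}\le\tfrac12\dd^{d+2}E_{j_0}.$$
If $O_j\le\ff12\dd^{d+2}E_j$, then $|E_{j+1}-E_j|\le\dd^{-d-2}O_j\le E_j/2$, and therefore
$$\ff{O_{j+1}}{E_{j+1}}\le\ff12\,\ff{O_j}{E_j}+2C_\dd\vv.$$
For small $\vv$ the induction continues. We obtain $E_j\ge2^{j_0-j}c_0$ and $O_j\le(2^{j_0-j}+4C_\dd\vv)E_j$ for all $j\ge j_0$.

Consider parabolic dyadic cubes, of size $4^{-l}$ in time and $2^{-l}$ in space, and write $G_Q=\fint_QG$. Any small such cube $Q\subset D$ is contained in some $U_{r_j}$ of comparable volume. So there is $l_0=l_0(\vv)$ such that
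\begin{equation}\label{GRe}
\fint_Q|G-G_Q|\le\vv_1G_Q,\qquad \vv_1:=C\vv,
\end{equation}
whenever $l\ge l_0$. Moreover, we can cover $[1,5]\times B_3$ by cubes $Q^0\subset D$ of level $l_0$, and on them $G_{Q^0}\ge c(\vv)>0$.

(d) \emph{Stopping.} Inside $Q^0$ select the maximal dyadic cubes $Q'$ with $G_{Q'}<(1-2\vv_1)G_{Q^0}$. By \eqref{GRe}, their total volume is at most $|Q^0|/2$. By maximality and \eqref{GRe} for the parent of $Q'$,
$$G_{Q'}\ge\vartheta G_{Q^0},\qquad\vartheta:=(1-2\vv_1)(1-2^{d+2}\vv_1).$$
Outside the selected cubes, $G\ge\vartheta G_{Q^0}$ a.e. Repeating the selection inside each $Q'$, we find
$$|Q^0\cap\{G<\vartheta^nG_{Q^0}\}|\le2^{-n}|Q^0|,\qquad n\ge1.$$
Hence $\fint_{Q^0}G^{-M}\le CG_{Q^0}^{-M}$ if $\vartheta^{-M}\le\ff32$. This holds for $M\le c_1/\vv$ when $c_1$ is small.
\end{proof}

From now on, constants may depend on $\vv$ and $\theta$.

\subsection{A local Harnack inequality}

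The next lemma is a local form of the Harnack inequality with power, see \cite{W}. We need it for powers close to one.

\begin{lem}\label{L4}
For $\gg>1$ there are $R\ge8$ and $C,\rr_0>0$ such that, for $\rr\le\rr_0$, $Q=Q_{2\rr}(s,x)$, $t\ge s+R\rr^2$ and bounded continuous $\phi\ge0$,
$$\sup_QP_{\cdot,t}\phi\le C\inf_Q(P_{\cdot,t}\phi^\gg)^{1/\gg}.$$
\end{lem}

\begin{proof}
Let $v=P_{\cdot,t}\phi^\gg$. Suppose $|y-y'|\le r\le\rr_0$ and $t'+5r^2<t$. We have $\int G_{t',t''}(y',\cdot)v(t'',\cdot)=v(t',y')$ for $t'<t''<t$. So Lemma \ref{L2}, the Cauchy--Schwarz inequality and Lemma \ref{L3} with $M=1$ give
$$v(t'+r^2,y)\le C\Big(\fint_{Q_{2r}(t'+r^2,y)}v^{1/2}\Big)^2\le Cv(t',y').$$
Chaining this in $\lceil|y-y'|^2/\dd\rceil\vee1$ steps, we get
\begin{equation}\label{CH}
v(t'+\dd,y)\le\e^{C(1+|y-y'|^2/\dd)}v(t',y'),\qquad t'+5\dd<t,\quad\dd\le\rr_0^2.
\end{equation}

Let $z_i=(s_i,x_i)\in Q$, $i=1,2$. For $1\le j\le n$ put $\dd_j=4^{j+1}\rr^2$ and $t_j=s_1+\dd_j$, and set $t_0=s_1$ and $R=8\cdot4^{n+1}$. Under $\P^{z_1}$ define
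$$Z_j=\ff{|X_{t_j}-x_1|^2}{\dd_j},\qquad Z=\min_{j\le n}Z_j,\qquad \xi_j=\ff{|X_{t_j}-X_{t_{j-1}}|}{\sqrt{\dd_j}}.$$
By \eqref{CH}, $v(t_j,X_{t_j})\le\e^{C_1(1+Z_j)}v(z_2)$ with $C_1$ independent of $n$. Hence
$$\E^{z_1}\big[\phi^\gg(X_t)\e^{-C_1Z}\big]\le\sum_{j=1}^n\E^{z_1}\big[v(t_j,X_{t_j})\e^{-C_1Z_j}\big]\le n\e^{C_1}v(z_2).$$
Since $\sqrt{Z_j}\le\sum_{i\le j}2^{i-j}\xi_i$, we have $nZ\le\sum_jZ_j\le4\sum_j\xi_j^2$. By \eqref{TA} and the Markov property, $\E^{z_1}\e^{cnZ/4}\le C^n$. Choose $n$ with $cn/4\ge C_1/(\gg-1)$. Then H\"older's inequality gives $\E^{z_1}\phi(X_t)\le Cv(z_2)^{1/\gg}$.
\end{proof}

\subsection{The classical SDE}

\begin{lem}\label{L5}
Let $(a,b)\in\scr C$, not necessarily smooth, and let $\si\si^*=a$. For any initial distribution, the SDE $\d X_t=b_t(X_t)\d t+\si_t(X_t)\d W_t$ has a weak solution, and the law of $(X,W)$ is unique. The law of $X_t$ is the weak limit of the corresponding laws for the mollified coefficients $(a^n,b^n)$. Moreover, $\E|X_t-X_s|^\theta\le C|t-s|^{\theta/2}$, with $C$ independent of the initial distribution.
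\end{lem}

\begin{proof}
If $q=\infty$, let $(\aa_1,\bb_1)=(3d/4,4)$. If $q<\infty$, then $d/p+1/q<1$, and we choose an admissible $(\aa_1,\bb_1)$ with $d/\aa_1+1/\bb_1<1$. Let $L^n$ and $P^n_{s,t}$ correspond to $(a^n,b^n)$.

(a) \emph{Existence.} By \eqref{TA}, the laws of the mollified diffusions are tight. Any limit point inherits the moment bound. It also inherits the Krylov estimate obtained from \eqref{KR} for $(\aa_1,\bb_1)$. The coefficients converge locally in $L_{\aa_1}^{\bb_1}$. In the martingale problem we may therefore replace $L^n$ and $L$ by a fixed $L^k$, with an error which is small for large $k$ and $n$. Thus the limit solves the martingale problem for $L$. It is a weak solution with $W=\int\si^{-1}(\d X-b\,\d t)$. This formula also shows that the law of $X$ determines that of $(X,W)$.

(b) \emph{Krylov's estimate for an arbitrary solution.} Let $X$ be any solution, and put $\tau_l=T\wedge\inf\{t:|X_t|+\int_0^t|b_s|(X_s)\d s\ge l\}$. We claim that
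\begin{equation}\label{KU}
\E\int_0^{\tau_l}f_t(X_t)\d t\le C_l\|f\|_{\aa_1,\bb_1},\qquad f\ge0.
\end{equation}
For $q=\infty$ this follows from \eqref{KE}. For $q<\infty$ we use only the finite variation of the drift, as is done in \cite{GM,BG}. Write
$$(1/\aa_1,1/\bb_1)=\vartheta(0,1)+(1-\vartheta)(1/\aa,1/\bb),\qquad d/\aa+2/\bb<1,$$
which is possible with $\vartheta$ slightly smaller than $1/\bb_1$. For $0\le f\in C_c^\infty$, solve $\pp_tu^n+\ff12{\rm tr}(a^n\nn^2u^n)=-f$ with $u^n_T=0$. By \eqref{DK} and the heat potential representation, $\|u^n\|_\infty+\|\nn u^n\|_\infty\le C\|f\|_{\aa,\bb}$, and $\nn^2u^n$ is bounded in $L^{2d+2}$. It\^o's formula gives
$$\E\int_0^{\tau_l}f_t(X_t)\d t\le C(1+l)\|f\|_{\aa,\bb}+C\,\E\int_0^{\tau_l}\big(\|a_t-a_t^n\|\,\|\nn^2u^n_t\|\big)(X_t)\d t.$$
For a uniformly elliptic It\^o process with bounded diffusion coefficient and $\int_0^{\tau_l}|b|\le l$, Krylov's inequality states that $\E\int_0^{\tau_l}\phi_t(X_t)\d t\le C_l\|\phi\|_{L^{d+1}}$; see \cite[Lemma 3.1]{GM}. So the last term tends to $0$. The occupation measure of the stopped process thus has a density in $L^{\bb'}_{\aa'}$, where primes denote conjugate exponents. This density also lies in $L^\infty_1$. H\"older's inequality puts it in $L^{\bb_1'}_{\aa_1'}$, which proves \eqref{KU}.

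(c) \emph{Uniqueness.} Let $f\in C_c^\infty$, $s<t'<t$ and $u^n=P^n_{\cdot,t}f$. Take an admissible $(\aa,\bb)$ with $\aa>\aa_1$ and $\bb>\bb_1$. By Lemma \ref{L2}, on $[0,t']\times B_l$ the sequence $\nn^2u^n$ is bounded in $L_\aa^\bb$, and $\nn u^n$ is bounded in $L_{\aa_*}^{\bb_*}$. By H\"older's inequality, $(L-L^n)u^n\to0$ in $L_{\aa_1}^{\bb_1}$ on this set. Apply It\^o's formula to $u^n(\cdot,X)$ between $s\wedge\tau_l$ and $t'\wedge\tau_l$, and use \eqref{KU}. Note that $\|u^n(t',\cdot)-f\|_\infty\le C\sqrt{t-t'}$ by \eqref{TA}. Letting $n\to\infty$, then $l\to\infty$, and then $t'\to t$, we get
$$\E[\xi f(X_t)]=\lim_{n\to\infty}\E[\xi P^n_{s,t}f(X_s)]$$
for every bounded $\scr F_s$-measurable $\xi$. This determines the finite-dimensional distributions by induction. For $s=0$ it gives the convergence of the marginals.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

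\subsection{An estimate of second derivatives}

Since $\W_\theta\le\W_2$ for $\theta\le2$, it is enough to prove Theorem \ref{T2} for $\theta\ge2$. Choose an admissible $(\aa,\bb)$ so close to $(p,q)$, and $m_0$ so large, that
\begin{equation}\label{EXP}
\ff1{\aa_2}=\ff1\aa+\ff1{p_0},\qquad\ff1{\bb_2}=\ff1\bb+\ff1{q_0}+\ff1{m_0}
\end{equation}
defines an admissible pair. Put $\gg=1+\ff1{3\theta}$ and $m=m_0\vee4\theta$. Then
$$\gg^2<\theta',\qquad m'<\gg,\qquad m\le c_1/\vv,$$
where the last inequality holds for $\vv=\vv_0/\theta$ if $\vv_0\le c_1/(m_0+4)$. This is the only place where $\vv$ has to be small in terms of $\theta$. Let $R$ be given by Lemma \ref{L4}.

\begin{lem}\label{L6}
Let $(a,b)\in\scr C$ be smooth, $Q=Q_\rr(s,x)$ and $J=[s+R\rr^2,s+5R\rr^2]$. There is a Borel function $\Gamma_Q\ge0$ on $J$ with $\int_J\Gamma_Q^m\le C\rr^2$ such that, for all $t\in J$, $f\in C_c^\infty(\R^d)$ and $u=P_{\cdot,t}f$,
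$$\|\nn u\|^\sharp_{\aa,\bb;Q}+\rr\|\nn^2u\|^\sharp_{\aa,\bb;Q}\le\Gamma_Q(t)\inf_Q\big(P_{\cdot,t}|\nn f|^{\gg^2}\big)^{1/\gg^2}.$$
\end{lem}

\begin{proof}
Let $\varphi\in C_c^\infty(B_1)$ be a probability density. For $\tau<t$ put $r=\sqrt{t-\tau}$ and
\begin{gather*}
\tilde f(\tau,y)=\int f(y+ry')\varphi(y')\d y',\qquad v=P_{\cdot,t}|\nn f|^\gg,\\
\Lambda_t(\tau,y)=\Big(\fint_{B_r(y)}\big(r^dG_{\tau,t}(y,y')\big)^{-m/\gg}\d y'\Big)^{1/m}.
\end{gather*}
Since $\gg'<m$, H\"older's inequality gives
\begin{equation}\label{MO}
|\nn\tilde f|+r|\pp_\tau\tilde f|+r\|\nn^2\tilde f\|\le C\fint_{B_r(y)}|\nn f|\le C\Lambda_tv^{1/\gg}.
\end{equation}
Apply Lemma \ref{L3} on dyadic intervals of $t-\tau$. Uniformly in $(\tau,y)$, for small $\dd$,
\begin{equation}\label{LA}
\int_\tau^{\tau+\dd}\Lambda_t(\tau,y)^m\d t\le C\dd,\qquad\int_\tau^{\tau+\dd}\ff{\Lambda_t(\tau,y)^m}{\sqrt{t-\tau}}\d t\le C\sqrt\dd.
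\end{equation}

Let $Q^*=Q_{2\rr}(s,x)$ and $w_t(\tau,y)=(t-\tau)^{-1/2}+|b_\tau(y)|$. For $z=(s',x')\in Q^*$ define
$$\Theta_t(z)=\E^z\int_{s'}^t(w_t\Lambda_t^m)(\tau,X_\tau)\d\tau.$$
We integrate first in $t$. By \eqref{LA} and \eqref{TA},
\begin{equation}\label{TH}
\int_J\Theta_t(z)\d t\le C\,\E^z\int_{s'}^{s+5R\rr^2}\big(\rr+\rr^2|b_\tau|(X_\tau)\big)\d\tau\le C\rr^3.
\end{equation}
By It\^o's formula for $\tilde f$, \eqref{MO} and H\"older's inequality,
\begin{align*}
|u-\tilde f|(z)&\le C\,\E^z\int_{s'}^t(w_t\Lambda_tv^{1/\gg})(\tau,X_\tau)\d\tau\\
&\le C\Theta_t(z)^{1/m}\Big(\E^z\Big[\sup_\tau v(\tau,X_\tau)^{m'/\gg}\int_{s'}^tw_t(\tau,X_\tau)\d\tau\Big]\Big)^{1/m'}.
\end{align*}
The process $v(\tau,X_\tau)$ is a nonnegative martingale, so $\E^z\sup_\tau v(\tau,X_\tau)^\eta\le C_\eta v(z)^\eta$ for $\eta\in(0,1)$. Also $\rr^{-1}\int w_t$ has bounded moments of all orders by \eqref{TA}. As $m'/\gg<1$, H\"older's inequality yields
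$$|u-\tilde f|(z)\le C\rr\,(\Theta_t(z)/\rr)^{1/m}v(z)^{1/\gg}.$$
Let $\bar f=\fint_{Q^*}\tilde f$. By \eqref{MO} and Poincar\'e's inequality in space-time, $\fint_{Q^*}|\tilde f-\bar f|\le C\rr\fint_{Q^*}\Lambda_tv^{1/\gg}$. Altogether,
$$\fint_{Q^*}|u-\bar f|\le C\rr\Big(\fint_{Q^*}\big(\Theta_t/\rr+\Lambda_t^m\big)\Big)^{1/m}\sup_{Q^*}v^{1/\gg}.$$
Define $\Gamma_Q(t)$ to be a large constant times the middle factor. It does not depend on $f$, and $\int_J\Gamma_Q^m\le C\rr^2$ by \eqref{LA} and \eqref{TH}. Finally, apply Lemma \ref{L2} to $u-\bar f$ and Lemma \ref{L4} to $\phi=|\nn f|^\gg$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

We may assume that the coefficients are smooth. Indeed, mollification replaces $g$ by its mollification and $h(t)$ by $\sup_{|s-t|\le1/n}h(s)$, which converges uniformly to $h$. The general case then follows from Lemma \ref{L5}, the weak lower semicontinuity of $\W_\theta$, and Fatou's lemma.

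Let $L^0,L^1$ be the two generators, and let $\mu_t^\ll$ be the marginal laws for $L^\ll=(1-\ll)L^0+\ll L^1$, $\ll\in[0,1]$. Fix $\ll$ for the moment, and let $X$ and $P_{s,t}$ correspond to $L^\ll$. For $t\le T_1$, $f\in C_c^\infty$ and $u=P_{\cdot,t}f$, Duhamel's formula gives
\begin{equation}\label{DU}
|\pp_\ll\mu_t^\ll(f)|=\Big|\E\int_0^t(L^1-L^0)u(\tau,X_\tau)\d\tau\Big|\le C\,\E\int_0^t\big\{gh(|\nn u|+\|\nn^2u\|)\big\}(\tau,X_\tau)\d\tau.
\end{equation}

(a) \emph{Decomposition.} For $\rr=2^{-k}$ with $R\rr^2\le T_1$, let $\scr I_\rr$ be the family of intervals $I=[s,s+\rr^2]\subset[0,T_1]$ with $s\in\rr^2\mathbb Z$. Put
$$J_I=[s+R\rr^2,s+5R\rr^2],\qquad h_I=\Big(\fint_Ih^m\Big)^{1/m}.$$
The intervals $I$ with $t\in J_I$, taken over all $\rr$, cover $[0,t)$. To see this, given $\tau<t$, choose $\rr$ with $R\rr^2\le t-\tau<4R\rr^2$. For fixed $\rr$, the intervals $J_I$ have bounded overlap.

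Cover $I\times\R^d$ by the cylinders $Q=Q_\rr(s,x)$ with $x\in(\rr/\sqrt d)\mathbb Z^d$. Let $\chi_Q$ be the indicator of the event that $(\tau,X_\tau)$ hits $Q$. By \eqref{TA}, $\sum_Q\chi_Q$ has bounded moments of all orders. Hence $Y_I(t):=\|\sum_Q\chi_Q\Gamma_Q(t)\|_{L^m(\P)}$ satisfies
\begin{equation}\label{YI}
\int_{J_I}Y_I^m\le\E\Big[\Big(\sum_Q\chi_Q\Big)^{m-1}\sum_Q\chi_Q\int_{J_I}\Gamma_Q^m\Big]\le C\rr^2.
\end{equation}

(b) \emph{Bound on the derivative.} Let $V=\sup_{\tau\le t}\big(P_{\tau,t}|\nn f|^{\gg^2}(X_\tau)\big)^{1/\gg^2}$. Since $\gg^2<\theta'$, Doob's inequality gives
$$\|V\|_{L^{\theta'}(\P)}\le C\|\nn f\|_{L^{\theta'}(\mu_t^\ll)}.$$
Let $t\in J_I$. Use the strong Markov property at the hitting time of $Q$, then \eqref{KR} for $(\aa_2,\bb_2)$, H\"older's inequality with \eqref{EXP}, and Lemma \ref{L6}. The contribution of $Q$ to \eqref{DU} is at most
$$C\,\E[\chi_Q]\,\rr^2\|g\|^\sharp_{p_0,q_0;Q}\,h_I\,\rr^{-1}\Gamma_Q(t)\inf_Q\big(P_{\cdot,t}|\nn f|^{\gg^2}\big)^{1/\gg^2}\le C\rr^\kappa h_I\,\E[\chi_Q\Gamma_Q(t)V].$$
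Summing, and using $m\ge\theta$, we obtain
\begin{equation}\label{SP}
|\pp_\ll\mu_t^\ll(f)|\le H^\ll(t)\|\nn f\|_{L^{\theta'}(\mu_t^\ll)},\qquad H^\ll(t):=C\sum_\rr\rr^\kappa\sum_{I\in\scr I_\rr}1_{J_I}(t)h_IY_I(t).
\end{equation}
By bounded overlap and \eqref{YI}, the $m$-th power of the inner sum has integral at most $C\sum_I\rr^2h_I^m\le C\int_0^{T_1}h^m$. Thus, uniformly in $\ll$,
\begin{equation}\label{HL}
\|H^\ll\|_{L^m(0,T_1)}\le CT_1^{\kappa/2}\|h\|_{L^m(0,T_1)}.
\end{equation}

(c) \emph{Duality.} Replace $H^\ll(t)$ by the best constant in \eqref{SP}, which is Borel in $(\ll,t)$. Fix $t$ with $\int_0^1H^\ll(t)^\theta\d\ll<\infty$. For $\phi\in C_c^\infty((0,1)\times\R^d)$, \eqref{SP} implies
$$\Big|\int_0^1\mu_t^\ll(\pp_\ll\phi)\d\ll\Big|\le\Big(\int_0^1H^\ll(t)^\theta\d\ll\Big)^{1/\theta}\|\nn\phi\|_{L^{\theta'}(\mu_t^\ll\d\ll)}.$$
By the Hahn--Banach theorem, $\pp_\ll\mu_t^\ll+{\rm div}(\mathbf v^\ll\mu_t^\ll)=0$ for a vector field with
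$$\int_0^1\mu_t^\ll(|\mathbf v^\ll|^\theta)\d\ll\le\int_0^1H^\ll(t)^\theta\d\ll.$$
By the superposition principle \cite[Theorem 8.2.1]{AGS}, the measures $\mu_t^\ll$ are the marginals of a random integral curve of $\mathbf v$. Its endpoints form a coupling of $\mu_t^0$ and $\mu_t^1$. So $\W_\theta(\mu_t^0,\mu_t^1)^m\le\int_0^1H^\ll(t)^m\d\ll$ by Jensen's inequality. Integrating in $t$ and using \eqref{HL} proves \eqref{ST}.\qed

\subsection{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}

(1) For a flow $\mu$, let $\Phi\mu$ be the flow of the solution of \eqref{E2} with initial distribution $\mu_0$. By Lemma \ref{L5} it is well defined and belongs to
$$\scr E=\big\{\nu:\ \nu_0=\mu_0,\ \W_\theta(\nu_s,\nu_t)\le C_*|t-s|^{1/2}\big\}$$
for a fixed constant $C_*$. Consider flows on $[0,T_1]$, extended as constants afterwards, with the metric $\|\W_\theta(\mu_\cdot,\nu_\cdot)\|_{L^m(0,T_1)}$. By equicontinuity, Cauchy sequences in $\scr E$ converge uniformly, so $\scr E$ is complete. Theorem \ref{T2} with $h(t)=\W_\theta(\mu_t,\nu_t)$ shows that $\Phi$ is a contraction when $T_1$ is small. The choice of $T_1$ does not depend on the initial time or the initial distribution. After finitely many steps we obtain a unique fixed point $\mu$ on $[0,T]$. The solutions of \eqref{E1} are exactly the solutions of \eqref{E2} for this $\mu$, so Lemma \ref{L5} proves (1).

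(2) A strong solution $X=\Psi(X_0,W)$ of \eqref{E2} has marginals $\mu_t$ by Lemma \ref{L5}, and hence solves \eqref{E1}. For any other solution $Y$, the pair $(Y,W)$ has the same law as $(X,W)$. Therefore $Y=\Psi(Y_0,W)$ a.s.\qed

\begin{proof}[Proof of Corollary \ref{C1}]
By Poincar\'e's inequality, $\fint_{Q_r}\|a^\mu_t-\bar a^\mu_t\|\le C(r+\|F\|_{p,q;Q_r})$. This tends to $0$ as $r\to0$, uniformly in the cylinder and the flow. Since $a^\mu$ is bounded, $(A_\vv^\theta)$ holds for every $\vv>0$. The fields $b^\mu$ and $\nn\si^\mu$ are form-bounded with arbitrarily small form bound. For such uniformly elliptic coefficients, \cite[Theorem 1.2]{LZ} provides a strong solution of \eqref{E2} from every starting point, depending continuously on that point. Now apply Theorem \ref{T1}(2).
\end{proof}

\section{Proof of Theorem \ref{T3}}

For a Borel function $\bb:[0,T]\to[0,1]$, consider
\begin{equation}\label{EB}
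\d X^\bb_t=\{\hat b_t(X_t^\bb)+\bb(t)e_1\}\d t+\si_t(X_t^\bb)\d W_t,\qquad\mu_t^\bb:=\scr L_{X_t^\bb},
\end{equation}
with a fixed initial value. It suffices to arrange that all these equations are strongly well-posed and that
\begin{equation}\label{AIM}
\W_\theta(\mu_t^\bb,\mu_t^0)\ge\bb(t),\qquad t\in[0,T],
\end{equation}
for some $\bb\not\equiv0$. Then $X^0$ and $X^\bb$ both solve \eqref{E1} with $B_t(\mu):=\bb(t)\wedge\W_\theta(\mu,\mu_t^0)$.

To verify \eqref{AIM}, put $D(t,y)=\mu_t^\bb(x_1>y)-\mu_t^0(x_1>y)$. We use the implication
\begin{equation}\label{NK}
D(t,y)\ge2\Delta,\quad\mu_t^0(y-\ell\le x_1\le y)\le\Delta\quad\Longrightarrow\quad\W_\theta(\mu_t^\bb,\mu_t^0)\ge\ell\Delta^{1/\theta}.
\end{equation}
It holds because every coupling must move mass at least $\Delta$ from $\{x_1<y-\ell\}$ to $\{x_1>y\}$.

\subsection{An oscillating diffusion coefficient}

We take $d=1$; for $d>1$ one adds independent Brownian coordinates. We first prescribe a density which, at every small time, is very small on some interval. The diffusion coefficient is then read off from the forward equation.

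(a) \emph{The building block.} Let $\Xi$ be smooth and convex, with $\Xi(r)=0$ for $r\le-1$ and $\Xi(r)=r$ for $r\ge1$. Let $\psi$ be smooth and nondecreasing, with $\psi(t)=t-1$ for $t\le-3$ and $\psi(t)=4$ for $t\ge-2$. The function $\psi(t)+\Xi(t+x^2-\psi(t))$ is nondecreasing in $t$ and convex in $x$. Hence
$$\phi(t,x):=\psi(t)+\Xi(t+x^2-\psi(t))-t-x^2$$
is supported in $S=[-5,5]\times[-3,3]$ and satisfies
\begin{equation}\label{PH}
-1\le\pp_t\phi\le C_0,\qquad-1\le\tfrac12\pp_x^2\phi\le C_0.
\end{equation}
Both quantities equal $-1$ on $S_0=[-2,2]\times[-1,1]$.

A \emph{cell} $A$ of size $\rr$ is the image of $S$ under a map $(t,x)\mapsto(t_0+\rr^2t,x_0+\rr x)$. Its \emph{core} is the image of $S_0$, and its \emph{span} is $[t_0-\rr^2,t_0+\rr^2]$. Put
$$\phi_A(t,x)=\rr^2\phi\big((t-t_0)/\rr^2,(x-x_0)/\rr\big).$$
Let $\eta=1/50$. The core of $A$ contains $\eta^{-2}$ disjoint cells of size $\eta\rr$ whose spans tile the span of $A$: place them cyclically in the six columns $x=x_0+7j\eta\rr$, $0\le j\le5$. We call them the children of $A$.

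(b) \emph{The coefficients.} Put $\vartheta=\eta^{2/(\theta-1)}$. Since $\ff{\theta-1}{\theta+1}+\ff1\theta<1$, we can fix $M$ with
\begin{equation}\label{MM}
\ff12+(M+2)\Big(\ff{\theta-1}{\theta+1}+\ff1\theta\Big)<M.
\end{equation}
Let $t_k=0.9^k$. For all large $k$ take a root cell of size $\rr_k=\sqrt{t_k/10}$ centered at $(t_k,(k\bmod11)/11)$. These cells are disjoint and lie in $\{t>0,\ |x|\le1\}$, and their spans cover all small $t>0$. Give the $k$-th root all its descendants down to generation $n_k$, the least integer with $(\eta\vartheta)^{n_k}\le t_k^{M+2}$. Writing $n(A)$ for the generation of $A$, with roots in generation $0$, define
$$\Phi=(1-\vartheta)\sum_A\vartheta^{n(A)}\phi_A.$$
This function is smooth for $t>0$, and $|\pp_x\Phi|\le C\sqrt t$. At a point whose smallest cell is $A$, summing a geometric series gives
\begin{equation}\label{GE}
1+\pp_t\Phi=\vartheta^{n(A)}\big(1+(1-\vartheta)\pp_t\phi_A\big),\qquad1+\tfrac12\pp_x^2\Phi=\vartheta^{n(A)}\big(1+\tfrac12(1-\vartheta)\pp_x^2\phi_A\big).
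\end{equation}
By \eqref{PH}, both brackets lie in $[\vartheta,1+C_0(1-\vartheta)]$.

Let $\varrho(x)=\varrho_0\exp(-\Xi(|x|/R-2))$ be a probability density, with $R\ge2$ so large that $T|\varrho''|\le(1-\vartheta)\varrho$. It equals $\varrho_0$ on $[-2,2]$. Define
$$G=\varrho+\ff t2\varrho''+\ff{\varrho_0}2\pp_x^2\Phi,\qquad a=\ff{\varrho+\varrho_0\pp_t\Phi}G,\qquad\si=\sqrt a,\qquad\hat b=0.$$
Then $G(t,\cdot)$ is a probability density and $\pp_tG=\ff12\pp_x^2(aG)$. By \eqref{GE}, $a$ is bounded above and below by positive constants, and $|a-1|\le(C_0+1)(1-\vartheta)/\vartheta$. For $\theta\ge2$ this is at most $C/\theta$. All derivatives of $a$ are bounded on $[\dd,T]\times\R$ for each $\dd>0$.

(c) \emph{The frozen equations.} The coefficients of \eqref{EB} are bounded and continuous in $x$, so weak solutions exist \cite[Theorem 6.1.7]{SV}. Let $X,Y$ solve \eqref{EB} on $[\dd,T]$ with the same noise. Then $X-Y$ is a martingale which does not change sign, since $\si$ is Lipschitz there. Thus $\E|X_t-Y_t|=\E|X_\dd-Y_\dd|$. Letting $\dd\to0$ gives pathwise uniqueness, and the Yamada--Watanabe theorem gives strong existence.

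Let $X_0$ have density $\varrho$. The solution with $\bb=0$ started at time $\dd$ from $G(\dd,\cdot)$ has densities $G(t,\cdot)$, and $G(\dd,\cdot)\to\varrho$ in $\W_1$ as $\dd\to0$. The same identity therefore shows that $\mu_t^0$ has density $G(t,\cdot)$.

(d) \emph{Proof of \eqref{AIM}.} Let $\bb(t)=t^M1_{[0,t_*]}(t)$ with $t_*$ small. Fix $t\le t_*$ and $|y|\le1$, and put $u(s,x)=\P(X_t^0>y\mid X_s^0=x)$. The function $w=\pp_xu$ is the fundamental solution of the divergence form equation $\pp_sw+\ff12\pp_x(a\pp_xw)=0$ with pole $(t,y)$. Aronson's bounds \cite{Ar}, whose constants depend only on the ellipticity, give
$$c(t-s)^{-1/2}\e^{-C|x-y|^2/(t-s)}\le w(s,x)\le C(t-s)^{-1/2}.$$
Apply It\^o's formula to $u(s,X_s^\bb)$ and $u(s,X_s^0)$ on $[\dd,t)$ and let $\dd\to0$. We get
$$D(t,y)=\int_0^t\bb(s)\,\E w(s,X_s^\bb)\,\d s\ge c\,t^{M+1}.$$
For the inequality, note that $\P(|X_s^\bb-y|\le C\sqrt t)\ge c\sqrt t$ for $s\le t/2$, because $\varrho$ is constant on $[-2,2]$.

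The time $t$ lies in the span of some root $k$, and hence in the span of one of its descendants of generation $n_k$. Let $[y-\ell,y]$ be the spatial section of the core of this descendant. By the choice of $n_k$ and by \eqref{GE},
$$\ell=2\rr_k\eta^{n_k}\ge c\,t^{\ff12+(M+2)\ff{\theta-1}{\theta+1}},\qquad\mu_t^0([y-\ell,y])=\varrho_0\vartheta^{n_k+1}\ell\le Ct^{M+2}.$$
So \eqref{NK} applies with $\Delta=c\,t^{M+1}/2$. By \eqref{MM}, it gives \eqref{AIM} when $t_*$ is small. This proves Theorem \ref{T3}(1).\qed

\subsection{A supercritical drift}

Fix $\gg\in(1,\theta)$, and let $s_{k+1}=s_k^\gg$ with $s_1$ small. Put $A_k=\log(1/s_k)$, $\ll_k=A_k/\sqrt{s_k}$ and $R_k=3A_k\sqrt{s_k}$. Let $\chi:\R^d\to[0,1]$ be smooth and radial, equal to $1$ on $B_1$ and supported in $B_2$. Take $\si=I$ and
$$\hat b_t(x)=\sum_{k\ge1}1_{[s_k,2s_k]}(t)\,\ll_k\tanh(\ll_kx_1)\,\chi(x/R_k)\,e_1.$$
The $k$-th term has $L^{q'}_{p'}$-norm at most $CA_k^{1+d/p'}s_k^{(d/p'+2/q'-1)/2}$. These norms are summable for every supercritical pair. For small $s_1$ we also have
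\begin{equation}\label{DR}
s_{k+1}\le s_k/8,\qquad\int_0^{2s_k}\|\hat b_t\|_\infty\d t\le2A_k\sqrt{s_k}.
\end{equation}

(a) \emph{The frozen equations.} Let $X^{k,\pm}$ solve \eqref{EB} with $\hat b_t$ replaced by $\pm\|\hat b_t\|_\infty e_1$ on $[0,2s_k]$. Only the first coordinate has a drift, and it solves a scalar equation. In this coordinate, $X^{k,+}$ decreases in $k$, $X^{k,-}$ increases in $k$, and every solution of \eqref{EB} lies between them. By dominated convergence, the two limits are strong solutions.

At time $2s_k$, the processes $X^{k,\pm}$ differ by a deterministic shift of size at most $4A_k\sqrt{s_k}$. Since $\hat b=0$ on $(2s_k,s_{k-1})$, their laws at any time $t\ge s_{k-1}$ are at total variation distance at most $CA_k\sqrt{s_k/s_{k-1}}$, which tends to $0$. The two limits are thus ordered and have the same marginals, so they coincide. Hence \eqref{EB} is strongly well-posed, and the first coordinate of $X^\bb$ is nondecreasing in $\bb$.

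(b) \emph{A region of low density.} Take $X_0=0$, and let $\xi$ be the first coordinate of $X^0$. By \eqref{DR}, $X^0$ leaves $B_{R_k}$ before time $2s_k$ with probability at most $C\e^{-cA_k^2}$. On $[s_k,2s_k]$, the process $\e^{\ll_k^2(t-s_k)/2}/\cosh(\ll_k\xi_t)$ is a martingale up to this exit time. Therefore
$$\P(|\xi_{2s_k}|\le2\sqrt{s_k})\le\e^{2A_k-A_k^2/2}+C\e^{-cA_k^2}.$$
There is no drift on $J_k:=(2s_k,2s_k+s_k^2]$. So for $t\in J_k$,
\begin{equation}\label{LO}
\mu_t^0(|x_1|\le\sqrt{s_k})\le C\e^{-cA_k^2},
\end{equation}
and this decays faster than every power of $s_k$.

(c) \emph{Proof of \eqref{AIM}.} Fix $M$ with $\ff12+\gg(M+2)/\theta<M$, and let $\bb=\sum_{k\ge k_0}s_k^M1_{J_k}$. Fix $k\ge k_0$ and $t\in J_k$, and put $u(x)=\P(\xi_t>0\mid X^0_{s_k}=x)$. The drift $\bb1_{J_{k+1}}$ shifts $X^0_{s_k}$ exactly by $\dd e_1$, where $\dd=s_{k+1}^{M+2}$. By monotonicity in $\bb$,
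$$D(t,0)\ge\E\big[u(X^0_{s_k}+\dd e_1)-u(X^0_{s_k})\big].$$
The function $u$ is nondecreasing in $x_1$, and equals $\ff12$ on $\{x_1=0\}$ by symmetry. The drift points away from this hyperplane. So a path started with $x_1=\sqrt{s_k}$ avoids it until time $t$ with probability at least $c>0$, and $u\ge\ff12+\ff c2$ on $\{x_1=\sqrt{s_k}\}$.

By \eqref{DR}, $\E|X^0_{s_k/2}|\le C\sqrt{s_k}$, and there is no drift on $[s_k/2,s_k)$. Hence the density of $X^0_{s_k}$ is at least $cs_k^{-d/2}$ on $[-\sqrt{s_k},\sqrt{s_k}]^d$. Integrating over this cube, first in $x_1$, gives $D(t,0)\ge c\dd/\sqrt{s_k}\ge c\dd$. In view of \eqref{LO}, we may apply \eqref{NK} with $y=0$, $\ell=\sqrt{s_k}$ and $\Delta=c\dd/2$. Thus
$$\W_\theta(\mu_t^\bb,\mu_t^0)\ge c\,s_k^{\ff12+\gg(M+2)/\theta}\ge s_k^M=\bb(t),$$
provided $k_0$ is large. This proves Theorem \ref{T3}(2).\qed

\end{document}
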